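# Exact Solution of 2d Gauge Theory with Non-constant Non-commutativity and the Fate of its Fuzzy Monopoles

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the Maxwell theory proposed by Stern for two-dimensional spaces with non-constant non-commutativity, $[{\bf z},{\bf z}^\dagger]=\Theta$. Its gauge symmetry and Seiberg-Witten map were known to first order. We construct both to all orders on any curved disc or plane, and show that the map can be chosen to remove every correction to the action. On fuzzy spaces we classify the field strengths of all solutions, and prove that every solution with nonzero field strength is unstable. When all but one of the eigenvalues of $\Theta$ are positive, an exact gauge symmetry exists below the action of the lightest monopole, and this threshold is sharp. In that case we also solve the quantum theory at finite matrix size. The partition function and all correlators of the field strength are given in closed form, up to a monopole term which we bound explicitly. Commutative Maxwell theory is recovered at every value of the coupling, with no symmetry assumed of the space. The results are applied to the fuzzy sphere and noncommutative AdS${}^2$.

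## 1 Introduction

Gauge theory in two dimensions is simple enough that one may hope to solve it on a noncommutative space. This has been done for homogeneous spaces, namely the noncommutative torus [1] and the round fuzzy sphere [2]. For general non-constant non-commutativity we know of no solution of the quantum theory. At the classical level, formality gives a Seiberg-Witten map [3] for covariant coordinates [4]. Actions have been built using frames [5], twists [6] and the Poisson approximation [7].

A particularly economical action was proposed by Stern [8]. It is quartic in the potentials and needs no frame, but its gauge symmetry is hidden. The transformations of the potentials, the Seiberg-Witten map and the corrections to the commutative solutions were found in [8] to first order in the non-commutativity parameter $\hbar$. Monopoles were obtained on the fuzzy sphere by restricting the variations of the fields. It was left open whether the symmetry survives at higher orders, and the theory was not quantized.

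We shall obtain three results.

a) On a disc or plane with any metric, the gauge transformations exist and close to all orders in $\hbar$. There is a Seiberg-Witten map which takes the action to the commutative one.

b) For $N\times N$ matrices we find the field strengths of all solutions, and show that all solutions other than the vacua have a negative mode. We call the space a *fuzzy patch* if the eigenvalues of $\Theta$ satisfy $\lambda_0<0<\lambda_1\le\dots\le\lambda_{N-1}$. This is the matrix version of a positive area form, and it includes the fuzzy sphere of [8]. On a fuzzy patch an exact $U(N)$ gauge symmetry exists below the action $S_*$ of the lightest monopole, and it cannot be extended to that monopole.

c) Our main result concerns the quantum theory on a fuzzy patch, with weight $e^{-S/\kappa}$. Up to a factor independent of $\Theta$, its partition function is

$$\frac{1-r}{\prod_{j\ge1}(\lambda_j-\lambda_0)}\;,\qquad 0\le r\le \frac N2\,e^{-S_*/\kappa}. \tag{1.1}$$

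This holds for every $N\ge2$ and every $\kappa>0$, and the exponent is sharp. The same function generates all correlators of the field strength, and we use it to prove the commutative limit.

Several ingredients are known. For $\Theta=0$ the matrix integral is that of Hoppe and of Kazakov, Kostov and Nekrasov [9], whose auxiliary field method we use. The critical points for $\Theta=0$ were determined in [10]. The form of (1.1) is the one suggested by Witten's nonabelian localization [11], although $\Theta$ breaks the manifest symmetry and our derivation is direct. It relies on a region where a Duistermaat-Heckman density is constant. Such lacunary regions are familiar from weight multiplicities [12].

Section 2 recalls the action. Results a), b) and c) are derived in sections 3, 4 and 5, respectively. Section 6 treats the two examples, and section 7 contains some remarks.

## 2 Curved space - The action

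Let $P_0$ be the complex plane, or an open disc centered at the origin, with coordinate $z=x^1+ix^2$. Its area form is $i\,dz\wedge d\bar z/\theta_0$, where $\theta_0$ is smooth and positive. Let $\star$ be any star product on $P_0$ which is a formal series of bidifferential operators, has unit $1$, and satisfies

$$\overline{\alpha\star\beta}=\bar\beta\star\bar\alpha\;,\qquad[\alpha,\beta]_\star=\hbar\,\theta_0(\partial\alpha\,\bar\partial\beta-\bar\partial\alpha\,\partial\beta)+O(\hbar^2). \tag{2.1}$$

As in [8], the measure is a real two-form $\Omega=\rho\,i\,dz\wedge d\bar z$, with $\rho=1/\theta_0+O(\hbar)$, such that $\int\Omega\,[\alpha,\beta]_\star=0$ for functions of compact support. The field strength and action of [8] are

$${\cal F}=-\frac i\hbar\Big([z,{\cal A}]_\star+[\bar z,\bar{\cal A}]_\star\Big)+[{\cal A},\bar{\cal A}]_\star\;,\qquad S=\frac14\int\Omega\;{\cal F}\star{\cal F}. \tag{2.2}$$

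For a commutative potential $a$ we write

$$f={\rm curl}\,a\equiv-i(\bar\partial a-\partial\bar a)=\partial_2\,{\rm Re}\,a+\partial_1\,{\rm Im}\,a .$$

Thus every real divergence is a curl. At $\hbar=0$ one has ${\cal F}=\theta_0f$, and $S$ becomes

$$S^0=\frac i4\int dz\wedge d\bar z\;\theta_0f^2 . \tag{2.3}$$

A gauge transformation with real parameter $\Lambda$ is a variation of ${\cal A}$ for which

$$\delta_\Lambda{\cal F}=-i[{\cal F},\Lambda]_\star . \tag{2.4}$$

To see why such variations are hard to find, set $X=z-i\hbar\bar{\cal A}$. Then

$$\hbar^2{\cal F}=[z,\bar z]_\star-[X,\bar X]_\star . \tag{2.5}$$

Conjugating $X$ does not conjugate ${\cal F}$, because the first term is fixed and is not central.

## 3 Noncommutative corrections to all orders

We call an expression *local* if each order in $\hbar$ is a polynomial in the fields and finitely many of their derivatives, with smooth coefficients on $P_0$. A local map whose lowest order is an invertible pointwise linear map has a local inverse, obtained by iteration.

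### 3.1 Flux

By moving all derivatives off $\beta$, we can write $\rho[\alpha,\beta]_\star$ as $\beta$ times a differential operator acting on $\alpha$, plus a local divergence. The integral vanishes for all $\alpha$ and $\beta$ of compact support, so that operator is zero. Since ${\cal F}$ is a real sum of commutators, it follows that

$$\rho\,{\cal F}={\rm curl}\,{\cal J}[{\cal A}]\;,\qquad {\cal J}[{\cal A}]={\cal A}+O(\hbar), \tag{3.1}$$

where ${\cal J}$ is local and ${\cal J}[0]=0$. A first order version of this current appears in [8] as a boundary term for the flux.

We use ${\cal J}$ instead as an invertible change of variables, in terms of which the field strength is linear. In particular, the pure gauge potentials, meaning those with ${\cal F}=0$, are exactly ${\cal A}={\cal J}^{-1}[\partial\chi]$ with $\chi$ real.

### 3.2 Gauge transformations

The function $w_0=x^1+i\int_0^{x^2}ds/\theta_0(x^1,s)$ is a global Darboux coordinate on $P_0$. Let $\star_M$ be the Moyal product in this coordinate. On a contractible symplectic manifold any two differential star products with the same Poisson bracket are equivalent [13]. So there is a series of differential operators $T=1+O(\hbar)$ with $T(\alpha\star_M\beta)=T\alpha\star T\beta$.

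We may take $T$ real. Indeed, $\bar T$ is also an equivalence, so $T^{-1}\bar T=e^\Delta$ for a derivation $\Delta$ of $\star_M$ with $\bar\Delta=-\Delta$. Then $Te^{\Delta/2}$ is a real equivalence.

Now $w=Tw_0$ satisfies $[w,\bar w]_\star=\hbar$. Maps of this kind were used for scalar fields in [14]. For an auxiliary potential ${\cal B}$, let ${\cal F}'[{\cal B}]$ be given by (2.2) with $z$ and ${\cal A}$ replaced by $w$ and ${\cal B}$. Then

$${\cal F}'=[{\cal W},\bar{\cal W}]_\star+\frac1\hbar\;,\qquad {\cal W}=-\frac i\hbar\bar w+{\cal B}. \tag{3.2}$$

This is covariant under $\delta_\Lambda{\cal B}=-i[{\cal W},\Lambda]_\star$, and these variations close by the Jacobi identity.

The argument of subsection 3.1 applies to ${\cal F}'$ and gives

$$\rho\,{\cal F}'={\rm curl}\,{\cal J}'[{\cal B}]\;,\qquad {\cal J}'[{\cal B}]={\cal B}\,\partial w_0+\bar{\cal B}\,\partial\bar w_0+O(\hbar).$$

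The lowest order is invertible because $w_0$ is a coordinate. We can therefore identify the two potentials by the local invertible map

$${\cal A}={\cal J}^{-1}\big[{\cal J}'[{\cal B}]\big], \tag{3.3}$$

under which ${\cal F}[{\cal A}]={\cal F}'[{\cal B}]$. Define $\delta_\Lambda{\cal A}$ to be the variation induced by $\delta_\Lambda{\cal B}$. A change of variables preserves commutators of variations. Hence *these local transformations satisfy (2.4) and*

$$\delta_\Lambda{\cal A}=\partial\Lambda+O(\hbar)\;,\qquad[\delta_{\Lambda_1},\delta_{\Lambda_2}]=\delta_{-i[\Lambda_1,\Lambda_2]_\star} \tag{3.4}$$

*to all orders, without use of the field equations.*

### 3.3 Seiberg-Witten map

The field $T^{-1}{\cal B}$ is a gauge potential for the Moyal product, and so it has the local Seiberg-Witten map of [3]. Composing with (3.3) gives local maps ${\cal A}[a]=a+O(\hbar)$ and $\Lambda[\chi,a]=\chi+O(\hbar)$, with ${\cal A}[0]=0$. They carry $\delta a=\partial\chi$ into (3.4). For $a$ of compact support,

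$$S[{\cal A}[a]]=S^0[a]+\sum_{k\ge1}\hbar^kS^k[a],$$

where each $S^k$ is a gauge invariant local functional which is at least quadratic in $a$. We now remove these terms in turn. Let $S^k$ be the first one that is nonzero.

We first express $S^k$ through $f$. Write its variation as $\int d^2x\,(E\,\delta a+\bar E\,\delta\bar a)$. Gauge invariance implies that $E$ is invariant and that $\partial E+\bar\partial\bar E=0$ identically. The algebraic Poincaré lemma [15] states that an identically closed local one-form on $P_0$ is the differential of a local function. So $E=i\bar\partial\,\Xi$, with $\Xi$ real and local and $\Xi[0]=0$.

A gauge transformation of compact support changes $\Xi$ by a constant. This constant vanishes outside the support, so it is zero. Thus $\Xi$ is a polynomial in $f$ and its derivatives. Integrating $\delta S^k=\int d^2x\;\Xi\,\delta f$ gives

$$S^k=\int_0^1ds\int d^2x\;f\;\Xi[sf].$$

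Next expand the integrand in monomials in $b=\theta_0f$ and its derivatives. A monomial $c(x)b^j$ can be replaced by $-jq\,b^{j-1}\partial_2b$, where $\partial_2q=c$. Every monomial then contains a differentiated factor of $b$. Moving all derivatives off that factor gives

$$S^k=\frac i2\int dz\wedge d\bar z\;b\;{\rm curl}\,v[f], \tag{3.5}$$

with $v$ local and $v[0]=0$.

This is the variation of (2.3) under $\delta a=v[f]$. The substitution $a\to a-\hbar^kv[f]$ therefore cancels $S^k$ and leaves the lower orders alone. It commutes with gauge transformations, so the result is again a Seiberg-Witten map. By induction, *there is a Seiberg-Witten map for which*

$$S[{\cal A}[a]]=S^0[a] \tag{3.6}$$

*to all orders in $\hbar$.*

The two sets of field equations are then related by a local identity, which holds for fields of any support. So the commutative solutions $f=C_0/\theta_0$ are mapped to solutions at every order and for every metric. The absence of corrections was seen in [8] at first order for AdS${}^2$. The corrections found there for other metrics depend on the choice of map. Our choice uses the primitives $q$, which need not exist on a closed surface.

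## 4 Fuzzy space - Classical theory

Now let ${\bf z}$ and $X$ be $N\times N$ matrices, with $N\ge2$, and replace $\int\Omega$ by $2\pi\hbar\,{\rm Tr}$. We write $n=N-1$, $\|Y\|^2={\rm Tr}\,Y^\dagger Y$ and $\mu(X)=[X,X^\dagger]$. From (2.5),

$$G\equiv\hbar^2{\cal F}=\Theta-\mu(X)\;,\qquad S=\frac\pi{2\hbar^3}\|G\|^2. \tag{4.1}$$

The eigenvalues of $\Theta$ are $\lambda_0\le\dots\le\lambda_n$, and we set $t=-\lambda_0=\lambda_1+\dots+\lambda_n$. A fuzzy patch is defined by $\lambda_1>0$.

Fuzzy patches arise by truncating spaces with positive non-commutativity. Let ${\bf z}$ and ${\bf z}^\dagger$ act on a common invariant domain in a Hilbert space. Let $P$ project on an $N$-dimensional subspace spanned by vectors $\psi,{\bf z}^\dagger\psi,\dots,({\bf z}^\dagger)^{n}\psi$. The truncation $P{\bf z}P$ has

$$\Theta=P[{\bf z},{\bf z}^\dagger]P+P{\bf z}^\dagger(1-P){\bf z}P-P{\bf z}(1-P){\bf z}^\dagger P. \tag{4.2}$$

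The second term is nonnegative and the last has rank at most one. So if $[{\bf z},{\bf z}^\dagger]\ge c\hbar>0$ on the subspace, then $\lambda_1\ge c\hbar$. No symmetry is needed.

### 4.1 Solutions

Every traceless hermitean matrix is of the form $\mu(X)$. If its eigenvalues are $m_1\ge m_2\ge\dots$, with eigenvectors $|k\rangle$, one can take

$$X=\sum_k\sqrt{m_1+\dots+m_k}\;\,|k\rangle\langle k+1| . \tag{4.3}$$

Unrestricted variation of (4.1) gives the field equation $[X,G]=0$. It implies that $G$ commutes with $X^\dagger$, hence with $\mu(X)$, and hence with $\Theta$. So $X$ and $\Theta$ are block diagonal on the eigenspaces $V_a$ of $G$. Taking the trace of each block fixes the eigenvalues $\gamma_a$ of $G$:

$$\gamma_a=\frac{{\rm Tr}\,\Theta_a}{\dim V_a}\;,\qquad \mu(X_a)=\Theta_a-\gamma_a . \tag{4.4}$$

Conversely, by (4.3) these equations can be solved for any orthogonal decomposition into $\Theta$-invariant subspaces. Thus *the values of $G$ on solutions are exactly the matrices obtained by averaging $\Theta$ over the blocks of such a decomposition.* We call a solution a monopole if $G\ne0$.

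On a fuzzy patch, every monopole has a block on which $\Theta$ is positive. If this block has dimension $k$, then $G$ has trace $s\ge k\lambda_1$ on it and trace $-s$ on its complement. So

$$\|G\|^2\ge s^2\Big(\frac1k+\frac1{N-k}\Big)\ge\frac Nn\lambda_1^2 .$$

Equality is reached by splitting off one eigenvector of $\lambda_1$. The lightest monopole therefore has action

$$S_*=\frac{\pi N\lambda_1^2}{2n\hbar^3}. \tag{4.5}$$

### 4.2 Stability

Here $\Theta$ is arbitrary. Since $G$ is traceless, a monopole has two blocks with $\gamma_a>\gamma_b$. Consider $X+sY$, where the only nonzero blocks of $Y$ are $Y_{ab}=A$ and $Y_{ba}=B^\dagger$. On linear maps $B:V_b\to V_a$ define the operator ${\cal C}B=X_aB-BX_b$.

The first order change of $\mu$ has $ab$ block ${\cal C}B-{\cal C}^\dagger A$. Also ${\rm Tr}\,G\mu(Y)=(\gamma_a-\gamma_b)(\|A\|^2-\|B\|^2)$. The coefficient of $s^2$ in $\frac12\|G\|^2$ is therefore

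$$\|{\cal C}B-{\cal C}^\dagger A\|^2-(\gamma_a-\gamma_b)\big(\|A\|^2-\|B\|^2\big). \tag{4.6}$$

If ${\cal C}$ is singular, this is negative for $B=0$ and any nonzero $A\in\ker{\cal C}^\dagger$.

Otherwise ${\cal R}=({\cal C}^\dagger)^{-1}{\cal C}$ has determinant of modulus one, so $\|{\cal R}B\|\ge\|B\|$ for some $B\ne0$. Take $A=(1+\eta){\cal R}B$ with $\eta>0$. Then (4.6) is at most

$$\eta^2\|{\cal C}B\|^2-2\eta(\gamma_a-\gamma_b)\|B\|^2,$$

which is negative for small $\eta$. So *every monopole has a negative mode.*

### 4.3 Gauge transformations

We return to a fuzzy patch. Let ${\cal U}$ be the region $S<S_*$, and let ${\cal V}$ be the set of vacua $\mu(X)=\Theta$. Let ${\cal G}$ be the ball of traceless hermitean matrices with $\|G\|^2<N\lambda_1^2/n$.

The eigenvalues of a traceless $G$ are bounded in modulus by $\sqrt{n/N}\,\|G\|$. So for $X\in{\cal U}$ the matrix $\mu(X)=\Theta-G$ still has $n$ positive eigenvalues. It follows that $X$ cannot split into orthogonal blocks, since each block of $\mu(X)$ would be traceless and have a nonpositive eigenvalue. Hence no nonzero traceless hermitean $Y$ commutes with $X$.

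For such $Y$, let ${\cal L}_XY$ be the variation of $\mu$ under $\delta X=[Y,X]$. Cyclicity of the trace gives

$${\rm Tr}\,(Y{\cal L}_XY)=2\|[Y,X]\|^2 .$$

So ${\cal L}_X$ is invertible on traceless hermitean matrices, and ${\cal V}$ is a smooth manifold. Given $X_0\in{\cal V}$ and $G\in{\cal G}$, solve

$$\frac{dX}{ds}=-[{\cal L}_X^{-1}G,X]\;,\qquad X(0)=X_0 . \tag{4.7}$$

Along this flow $\mu(X)=\Theta-sG$, and the spectrum of $X$ is constant. The solution stays bounded for $0\le s\le1$. Otherwise $X/\|X\|$ would accumulate at a matrix of norm one that is both normal and nilpotent, which is impossible. So the flow stays in a compact subset of ${\cal U}$ and reaches $s=1$.

In the same way it can be run backwards from any point of ${\cal U}$. Thus $(X_0,G)\mapsto X(1)$ is a diffeomorphism

$${\cal V}\times{\cal G}\;\cong\;{\cal U}. \tag{4.8}$$

In these coordinates, *$(X_0,G)\mapsto(X_0,UGU^\dagger)$ is an exact action of $U(N)$ on the region $S<S_*$, under which the field strength is covariant.*

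The pure gauge potentials form the other factor ${\cal V}$, which we can identify. Join $\Theta$ to ${\rm diag}(-n,1,\dots,1)$ by a straight line in its eigenbasis. There are $n$ positive eigenvalues all along the line, so the same flow identifies the solution sets at the two ends. At the second end the equation is Polychronakos' constraint [16],

$$[X,X^\dagger]+\psi\psi^\dagger=1,$$

with the vector $\psi$ held fixed.

By King's theorem [17], the solutions $(X,\psi)$ modulo $U(N)$ are the pairs in which $\psi$ is cyclic for $X$, modulo $GL(N,\mathbb C)$. This space is $\mathbb C^N$, parameterized by the characteristic polynomial. Fixing $\psi$ leaves the group $U(N-1)$, which acts freely because $X$ does not split. A principal bundle over $\mathbb C^N$ is trivial, so

$${\cal V}\cong U(N-1)\times\mathbb C^N. \tag{4.9}$$

The bound $S<S_*$ cannot be improved. Suppose that near some monopole there is, for each hermitean $\Lambda$, a $C^1$ vector field satisfying (2.4). Its flow preserves $S$, and so maps solutions to solutions. By subsection 4.1, $e^{is\Lambda}Ge^{-is\Lambda}$ then commutes with $\Theta$ for small $s$.

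Let $\gamma_j$ and $\lambda_j$ be the entries of $G$ and $\Theta$ in a common eigenbasis. Since $\Lambda$ is arbitrary, $(\gamma_j-\gamma_k)(\lambda_j-\lambda_k)=0$ for all $j$ and $k$. But by (4.4) the sum of these numbers is $2N\,{\rm Tr}\,G\Theta=2N\|G\|^2>0$. So *the gauge symmetry does not exist in a neighborhood of any monopole.*

## 5 Fuzzy space - Quantum theory

We integrate over all complex matrices $X$ with weight $e^{-S/\kappa}$. The vacua (4.9) are noncompact, so we add a mass term for the potential and remove it at fixed $N$. For any traceless hermitean $H$ define

$$Z_\epsilon(H)=\int dX\,\exp\Big(-\frac{\|H-\mu(X)\|^2}{2\sigma^2}-\epsilon\|X-{\bf z}\|^2\Big),\qquad\sigma^2=\frac{\kappa\hbar^3}\pi . \tag{5.1}$$

The partition function is $Z_\epsilon(\Theta)$. Brackets $\langle\;\rangle$ denote normalized expectation values in the limit $\epsilon\to0$.

### 5.1 Reduction to a unitary integral

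Following [9], we introduce an auxiliary hermitean matrix $\Pi$:

$$e^{-\|H-\mu\|^2/2\sigma^2}\propto\int d\Pi\;e^{-\sigma^2\|\Pi\|^2/2+i\,{\rm Tr}\,\Pi(H-\mu)} .$$

Write $\Pi=U\,{\rm diag}(\omega)\,U^\dagger$ and $\omega_{jk}=\omega_j-\omega_k$. The Jacobian is $\prod_{j<k}\omega_{jk}^2$. In the eigenbasis of $\Pi$ one has ${\rm Tr}\,\Pi\mu(X)=\sum_{j,k}\omega_{jk}|X_{jk}|^2$. The $X$ integral is then Gaussian, and equals

$$\frac{\pi^{N^2}}{\epsilon^N\prod_{j<k}(\epsilon^2+\omega_{jk}^2)}\;\exp\Big(-\sum_{j,k}\frac{i\epsilon\,\omega_{jk}|{\bf z}_{jk}|^2}{\epsilon+i\omega_{jk}}\Big).$$

The exponential has modulus at most one and tends to one as $\epsilon\to0$. The same is true almost everywhere of $\prod_{j<k}\omega_{jk}^2/(\epsilon^2+\omega_{jk}^2)$. By dominated convergence only a Gaussian integral over $\omega$ remains, and

$$\lim_{\epsilon\to0}\epsilon^NZ_\epsilon(H)=c_{N,\sigma}\,Q_\sigma(H)\;,\qquad Q_\sigma(H)=\int dU\,\varphi_\sigma\big({\rm diag}\,U^\dagger HU\big). \tag{5.2}$$

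Here $c_{N,\sigma}>0$ is independent of $H$ and ${\bf z}$, and $dU$ is normalized Haar measure. The function $\varphi_\sigma(y)\propto e^{-|y|^2/2\sigma^2}$ is the Gaussian probability density on the plane $y_1+\dots+y_N=0$, relative to $dy_1\cdots dy_n$.

A traceless hermitean source $K$ for $G$ is absorbed by completing the square in (5.1). This gives

$$\big\langle e^{{\rm Tr}\,KG}\big\rangle=e^{\sigma^2\|K\|^2/2}\;\frac{Q_\sigma(\Theta-\sigma^2K)}{Q_\sigma(\Theta)} . \tag{5.3}$$

Since the limit exists for all $K$, the distribution of $G$ converges, with all its moments, to a probability measure $\nu$.

Inserting (5.2) in (5.3) and expanding the square shows how to sample $\nu$. First choose $U$ with weight $\varphi_\sigma(y)$, where $y={\rm diag}\,U^\dagger\Theta U$. Then give $U^\dagger GU$ the diagonal $y$, and independent complex Gaussian entries of variance $\sigma^2$ above the diagonal.

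### 5.2 Partition function

To evaluate (5.2) we need the distribution of $y={\rm diag}\,U^\dagger HU$ under Haar measure. In this subsection $\lambda_0\le\dots\le\lambda_n$ are the eigenvalues of $H$, and

$$D(H)=\prod_{j=1}^n(\lambda_j-\lambda_0).$$

Suppose first that the eigenvalues are distinct. Let $\lambda^k_0\le\dots\le\lambda^k_{k-1}$ be the eigenvalues of the upper left $k\times k$ corner of $U^\dagger HU$, so that $\lambda^N_j=\lambda_j$. It is known [18] that these numbers are uniformly distributed on the Gelfand-Tsetlin polytope

$$\lambda^{k+1}_j\le\lambda^k_j\le\lambda^{k+1}_{j+1}\;,\qquad 0\le j<k\le n, \tag{5.4}$$

whose volume is $\prod_{i<j}(\lambda_j-\lambda_i)/(j-i)$.

The inequalities with $j\ge1$ define the smaller Gelfand-Tsetlin polytope of $\lambda_1,\dots,\lambda_n$. The ratio of its volume to that of (5.4) is $n!/D(H)$. Put $s_k=\sum_{j\ge1}\lambda^k_j$, with $s_1=0$. The remaining variables are

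$$\lambda_0^k=y_1+\dots+y_k-s_k ,$$

and they can be traded for $y_1,\dots,y_n$ with unit Jacobian. The inequalities with $j=0$ become

$$y_{k+1}\le s_{k+1}-s_k\;,\qquad y_1+\dots+y_k\le s_k+\lambda_1^{k+1}\;,\qquad 1\le k\le n. \tag{5.5}$$

The density of $y$ is therefore $n!\,p(y)/D(H)$, where $p(y)\in[0,1]$ is the fraction of the smaller polytope on which (5.5) holds.

All coordinates of the smaller polytope are at least $\lambda_1$. Using (5.4),

$$s_{k+1}-s_k=\lambda_1^{k+1}+\sum_{j=1}^{k-1}\big(\lambda^{k+1}_{j+1}-\lambda^k_j\big)\ge\lambda_1\;,\qquad s_k+\lambda_1^{k+1}\ge k\lambda_1 .$$

So (5.5) holds automatically, and $p(y)=1$, whenever all $y_j\le\lambda_1$.

In the other direction, (5.5) requires $y_N\le\xi$, where $\xi=s_N-s_n$. By [18] again, $\xi$ is distributed like a diagonal entry of a random unitary conjugate of ${\rm diag}(\lambda_1,\dots,\lambda_n)$. Integrating against $\varphi_\sigma$, we get

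$$Q_\sigma(H)=\frac{n!}{D(H)}\big(1-r(H)\big),\qquad {\rm Prob}(y_N>\xi)\le r(H)\le{\rm Prob}\big(\max_j y_j>\lambda_1\big). \tag{5.6}$$

In these probabilities $y$ has density $\varphi_\sigma$ and is independent of $\xi$. By continuity, (5.6) also holds for repeated eigenvalues, provided $D(H)>0$.

Now let $\lambda_1>0$, and let $S_*(H)$ be given by (4.5). Each $y_j$ is Gaussian with variance $n\sigma^2/N$, and $N\lambda_1^2/2n\sigma^2=S_*(H)/\kappa$. Hence

$$0\le r(H)\le\frac N2\,e^{-S_*(H)/\kappa}. \tag{5.7}$$

For $H=\Theta$ this proves (1.1).

The exponent is sharp. For every $\eta>0$ we have $\xi<\lambda_1+\eta$ with a positive probability independent of $\kappa$. The lower bound in (5.6), together with (5.7), then gives $-\kappa\log r\to S_*$ as $\kappa\to0$. For $N=2$, where $y_1$ is uniform under Haar measure, one finds directly that $r={\rm erfc}\sqrt{S_*/\kappa}$.

### 5.3 Correlation functions

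For traceless hermitean $u$, define the smeared flux $\Phi(u)=2\pi\hbar\,{\rm Tr}\,u{\cal F}$, and set $\Theta_u=\Theta-2\kappa\hbar^2u$. Take $K=2\pi u/\hbar$ in (5.3). Then *whenever $\Theta$ and $\Theta_u$ have $n$ positive eigenvalues,*

$$\big\langle e^{\Phi(u)}\big\rangle=e^{2\pi\kappa\hbar\,{\rm Tr}\,u^2}\;\frac{D(\Theta)}{D(\Theta_u)}\;\frac{1-r(\Theta_u)}{1-r(\Theta)}\;, \tag{5.8}$$

*with $r$ bounded by (5.7).*

The first factor is that of a free theory. The second contributes to the connected $k$-point function only at order $\kappa^k$, which is one loop.

The last factor does not contribute to perturbation theory. Near $\Theta$, and at fixed $N$, $r$ is uniformly exponentially small as $\kappa\to0$. By (5.2) its derivatives grow at most like powers of $1/\kappa$. Interpolation between these two bounds shows that each derivative vanishes faster than any power of $\kappa$.

So *all correlators of the field strength are one-loop exact.* For example, if $P_j$ projects on the $j$-th eigenvector of $\Theta$, then to all orders in $\kappa$

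$$\langle{\cal F}\rangle=\frac{\kappa\hbar}\pi\sum_{j=1}^n\frac{P_j-P_0}{\lambda_j-\lambda_0}. \tag{5.9}$$

### 5.4 Commutative limit

Consider any sequence of fuzzy patches for which

$$\hbar\to0\;,\qquad 2\pi\hbar N\to A\;,\qquad\lambda_1\ge c\hbar , \tag{5.10}$$

where the area $A$ and the constant $c$ are positive. Then $t\ge n\lambda_1$ stays bounded away from zero, and $S_*\ge\pi c^2/2\hbar$.

Fix any $\kappa>0$, and let $u$ have bounded operator norm. The eigenvalues of $\Theta_u$ differ from those of $\Theta$ by $O(\hbar^2)$. So both remainders in (5.8) are exponentially small in $N$, and each of the $n$ factors in $D$ changes by a fraction $O(\hbar^2/t)$. Therefore

$$\log\big\langle e^{\Phi(u)}\big\rangle=2\pi\kappa\hbar\,{\rm Tr}\,u^2+O(\hbar/t)+O(e^{-c'N}) \tag{5.11}$$

for some $c'>0$. The first term is the matrix form of $\kappa\int\Omega\,u^2$. This is the exact answer for commutative Maxwell theory with zero total flux.

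One can also control observables that involve the shortest wavelengths. Let $\nu_0$ be the Gaussian measure with weight $e^{-\|G\|^2/2\sigma^2}$ on traceless hermitean matrices, and put $\eta=N\sigma/t$. We claim that *on every fuzzy patch, and for every measurable set ${\cal E}$ of field strengths,*

$$|\nu({\cal E})-\nu_0({\cal E})|\le C\,\big(\eta+r(\Theta)\big), \tag{5.12}$$

*where $C$ is a numerical constant.* We may assume $\eta\le1$ and $r=r(\Theta)\le\frac12$, since otherwise the claim is trivial.

We first discard large fields. Let ${\cal O}$ be the ball $\|G\|<t/4$. In the sampling procedure of subsection 5.1, $y$ has density at most $\varphi_\sigma/(1-r)$, by subsection 5.2. Thus $\langle\|G\|^2\rangle\le2N^2\sigma^2$, and the complement of ${\cal O}$ has $\nu$-measure at most $32\eta^2$.

Next we bound the density of $\nu$ on ${\cal O}$. Convolution of Gaussians gives

$$\int Q_\tau(H-G)\,d\nu_0(G)=Q_{\sigma'}(H)\;,\qquad\sigma'^2=\sigma^2+\tau^2 .$$

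So $Q_\tau(\Theta-G)\,d\nu_0/Q_{\sigma'}(\Theta)$ is a probability measure. Its generating function tends to (5.3) as $\tau\to0$, and hence it converges to $\nu$. By (5.6) we have $Q_\tau\le n!/D$ for every $\tau$. It follows that on ${\cal O}$

$$d\nu\le\frac{D(\Theta)}{(1-r)\,D(\Theta-G)}\;d\nu_0 . \tag{5.13}$$

It remains to estimate the ratio. Let $\lambda_j+\delta_j$ be the ordered eigenvalues of $\Theta-G$, and let $G_{00}={\rm Tr}\,P_0G$. Then $\sum_{j\ge0}\delta_j=0$. The Hoffman-Wielandt inequality gives $\sum_j\delta_j^2\le\|G\|^2$, and the variational principle gives $\delta_0\le-G_{00}$. Hence on ${\cal O}$

$$\frac{D(\Theta-G)}{D(\Theta)}\ge\prod_{j=1}^n(1+x_j)\;,\qquad x_j=\frac{\delta_j+G_{00}}{\lambda_j+t}\;,\qquad|x_j|\le\frac12 .$$

Using $\frac1{\lambda_j+t}=\frac1t-\frac{\lambda_j}{t(\lambda_j+t)}$ and $\sum_{j\ge1}\lambda_j=t$, we find

$$\Big|\sum_jx_j\Big|\le\frac{2\|G\|+n|G_{00}|}t\;,\qquad\sum_jx_j^2\le\frac{\|G\|+n|G_{00}|}{2t}.$$

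Since $-\log(1+x)\le-x+x^2$ for $|x|\le\frac12$, this gives

$$\frac{D(\Theta)}{D(\Theta-G)}\le e^L\;,\qquad L=\frac3t\big(\|G\|+n|G_{00}|\big).$$

Under $\nu_0$, the mean of $\|G\|^2$ is less than $N^2\sigma^2$, and $G_{00}$ is Gaussian with variance less than $\sigma^2$. So $\int L^2d\nu_0\le36\eta^2$, and $\int_{\cal O}e^{2L}d\nu_0$ is bounded by a numerical constant. From $e^L-1\le Le^L$ and the Cauchy-Schwarz inequality, $\int_{\cal O}(e^L-1)\,d\nu_0\le C'\eta$. With (5.13),

$$\nu({\cal E})-\nu_0({\cal E})\le32\eta^2+2r+2C'\eta .$$

Applying this also to the complement of ${\cal E}$ proves (5.12).

In the limit (5.10) one has $\eta=O(N^{-1/2})$. So at every fixed coupling the whole distribution of the field strength approaches the free one. For example, let $P$ be a projector with $2\pi\hbar\,{\rm Tr}\,P\to A_1$. The flux through this region obeys the commutative area law

$$\big\langle\exp(2\pi i\hbar\,{\rm Tr}\,P{\cal F})\big\rangle\to\exp\Big(-\kappa\,\frac{A_1(A-A_1)}A\Big).$$

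## 6 Examples

### 6.1 Fuzzy sphere

Here $N=2J+1$ and $1/\hbar=R=\sqrt{J(J+1)}$. The stereographic coordinate ${\bf z}$ of [8], [19] lowers the magnetic quantum number $m$ by one. The eigenvalues of ${\bf z}^\dagger{\bf z}$ are

$$q_m=\frac{R^2-m(m-1)}{(R-m)^2}=\frac{2R-1}{R-m}+\frac R{(R-m)^2}-1 .$$

Those of $\Theta$ are $q_{m+1}-q_m$ for $m<J$, and $-q_J$ for the top state. The second form shows that $q_m$ is increasing and strictly convex in $m$. So the fuzzy sphere is a fuzzy patch with distinct eigenvalues, and

$$\lambda_1=\frac{2J}{(R+J-1)^2}\;,\qquad t=\frac{2J}{(R-J)^2}\;,\qquad S_*=\frac{\pi J(2J+1)R^3}{(R+J-1)^4}. \tag{6.1}$$

For large $J$ these behave as $1/(2J)$, $8J$ and $\pi J/8$, respectively. So (5.10) holds with $A=4\pi$. The error in (5.11) is $O(J^{-2})$, and that in (5.12) is $O(J^{-3/2})$.

By (4.4), the field strengths of solutions come from partitions of the set $\{-J,\dots,J\}$. The quantized monopoles of [8] correspond to partitions into two intervals. They therefore solve the field equations with no restriction on the variations, but they are unstable.

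The monopoles of [8] with a continuous charge $g$ have

$${\cal F}=\frac g{2J}(1-P_0)-gP_0 .$$

By (4.3), potentials for this field strength exist for every real $g$. They are absolute minima of the action at fixed string flux ${\rm Tr}\,P_0{\cal F}=-g$. By (4.4), they can solve the unrestricted equations only for $g=0$ or $g=t/\hbar^2$.

Since $S_*\to\infty$, *no sequence of monopole solutions of the unrestricted equations has bounded action in the commutative limit.* For the same reason, any sequence of fields with bounded action eventually lies in the region (4.8), where the gauge symmetry is exact.

### 6.2 Noncommutative AdS${}^2$

Take the discrete series representation with ${\bf x}_0=\hbar(k+m)$, $m=0,1,\dots$, where $k>1$ and $1/\hbar=R=\sqrt{k(k-1)}$. The disc coordinate of [8] is ${\bf z}=({\bf x}_1-i{\bf x}_2)({\bf x}_0+1)^{-1}$. It lowers $m$ by one, and ${\bf z}^\dagger{\bf z}$ has eigenvalues

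$$q_m=\frac{m(m+2k-1)}{\zeta^2}=1-\frac{2R+1}\zeta+\frac R{\zeta^2}\;,\qquad\zeta=m+k+R .$$

Since $\zeta\ge2R$, we have $dq/d\zeta\ge2R/\zeta^2$. By (4.2), truncation to the lowest $N$ states gives a fuzzy patch with

$$\lambda_1\ge\frac{2R}{(N+k+R)^2}. \tag{6.2}$$

When $2\pi\hbar N\to A$, this describes a geodesic disc of area $A$ in the Lobachevsky plane, and (5.10) holds. All the results of sections 4 and 5 then apply.

## 7 Concluding Remarks

The hidden symmetry of [8] survives to all orders in $\hbar$. For finite matrices it first fails at the lightest monopole, and the action of that monopole also sets the size of the nonperturbative term in the partition function. This action diverges in the commutative limit, where the quantum theory becomes ordinary Maxwell theory. We have not shown that the finite matrix symmetries of subsection 4.3 can be arranged to converge to the formal transformations (3.4).

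The quantum results concern the field strength in the sector of zero total flux, with the mass term removed before the limit of large $N$ is taken. We have not treated charged matter. By subsection 4.2, stable Dirac monopoles require a constraint or a change of the action. Finally, (5.2) and (5.3) hold for any $\Theta$, but (5.7) needs $n$ positive eigenvalues. It would be interesting to evaluate (5.2) when $\theta_0$ changes sign, as it must if $z$ is a smooth function on a closed surface and $\theta_0$ is not identically zero.
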